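\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ci}{\mathbb{C}_{\infty}}
\newcommand{\oK}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\im}{\mathrm{im}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
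\DeclareMathOperator{\h}{H}

\begin{document}

\title[On nearly holomorphic Drinfeld modular forms]{On the special values and the algebraic description of nearly holomorphic Drinfeld modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the ring of elements of a global function field that are regular outside one fixed place. Gezmi\c{s} and Venkata expressed the CM values of arithmetic nearly holomorphic Drinfeld modular forms over $A$ in terms of periods, and they identified nearly holomorphic forms of level $I$ with the global sections of a sheaf built from de Rham cohomology. We give short proofs of both theorems. The main observation is that the extension of the de Rham sheaf to a cusp can be computed from any stable model of the universal Drinfeld module and any uniformizer. Hence no comparison between Tate--Drinfeld modules and analytic expansions is needed. The argument also covers the case where $I$ is a prime power, which their paper leaves open.
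\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A nearly holomorphic modular form is a polynomial in $1/\operatorname{Im}(z)$ with holomorphic coefficients which transforms like a modular form. Shimura \cite{Shi75} showed that, for forms with algebraic Fourier coefficients, the value at a CM point is an algebraic multiple of a power of a normalized period. Urban \cite{Urb14} described nearly holomorphic forms as sections of twisted symmetric powers of the de Rham bundle on a compact modular curve.

Over function fields, the algebraic description of holomorphic forms is due to Goss \cite{Gos80}. For $A=\FF_q[\theta]$, Chang \cite{Cha12} studied their CM values, and Chen and Gezmi\c{s} \cite{CG23} introduced nearly holomorphic forms and extended his formula to them. Gezmi\c{s} and Venkata \cite[Thms.~1.5 and 1.7]{GV25} then proved the analogues of the theorems of Shimura and Urban for an arbitrary coefficient ring. Two later papers are close to the subject, both for $A=\FF_q[\theta]$. Chen and Gezmi\c{s} \cite{CG25} treat CM values of meromorphic forms of any rank, and Hattori \cite{Hat26} uses Tate--Drinfeld modules to extend the de Rham sheaf and its Hodge filtration to certain compactified modular curves over general base rings.

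To our knowledge, \cite{GV25} contains the only proofs of its two main theorems. Our purpose is to give simpler ones. Besides the basic theory of lattices and rigid analytic curves (including GAGA), we quote only Theorems \ref{T:HY}, \ref{T:Gek} and \ref{T:unif}, all of which are also inputs to \cite{GV25}. We use no result of \cite{GV25} or \cite{CG23}, and we do not assume the holomorphic case of either theorem.

\subsection{Nearly holomorphic Drinfeld modular forms}
Let $K$ be a global function field with constant field $\FF_q$ and let $\infty$ be a place of $K$. The ring $A$ of elements of $K$ regular outside $\infty$ is called an \textit{admissible coefficient ring}. Fractional ideals of $A$ are always non-zero. Let $\Ci$ be the completed algebraic closure of the completion $K_\infty$, and let $\oK$ be the algebraic closure of $K$ in $\Ci$. We write $\cO$ for the ring of rigid analytic functions on $\Omega:=\Ci\setminus K_\infty$ and $|z|_{\im}$ for the distance from $z$ to $K_\infty$. For an invertible $2\times 2$ matrix $\gamma$ with bottom row $(c_\gamma,d_\gamma)$, we put
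\[
j=j(\gamma;z):=c_\gamma z+d_\gamma,\qquad (F|_k\gamma)(z):=j^{-k}F(\gamma z).
\]

Fix fractional ideals $\mathfrak{g},\mathfrak{h}$, and let $Y:=\mathfrak{g}\oplus\mathfrak{h}\subset K^2$, viewed as a set of row vectors. Let $\Gamma_Y\subset\GL_2(K)$ be its stabilizer. Throughout, $I$ denotes a non-zero proper ideal of $A$, and $\Gamma_Y(I)$ is the kernel of $\Gamma_Y\to\GL(Y/IY)$. A \textit{congruence subgroup} is a subgroup of $\Gamma_Y$ containing some $\Gamma_Y(I)$.

We fix $\xi\in\Ci^\times$ such that $\xi\mathfrak{g}^{-1}\mathfrak{h}$ is the period lattice of a Drinfeld $A$-module over $\oK$, for example the period $\xi(\mathfrak{g}^{-1}\mathfrak{h})$ of \cite{GV25}. For a fractional ideal $\fa$, set
\[
t_\fa(z):=\exp_{\xi\fa}(\xi z)^{-1}.
\]
A function $f\in\cO$ is \textit{holomorphic at infinity} if, for some $\fa$, it is a convergent power series in $t_\fa(z)$ when $|z|_{\im}$ is large. It is \textit{arithmetic} if there is such a series with coefficients in $\oK$.

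Let $M\subseteq\Ci$ be a field containing the completed maximal unramified extension $\widehat{K_\infty^{\mathrm{nr}}}$, and let $\varphi$ be a continuous automorphism of $\Ci$ extending the Frobenius of $\widehat{K_\infty^{\mathrm{nr}}}/K_\infty$. On $\Omega^\varphi(M):=\{z\in M\mid \varphi(z)\neq z\}\subset\Omega$, consider the function
\[
R(z):=\frac{1}{\xi\,(z-\varphi(z))}.
\]
By Lemma \ref{L:R} below, $\cO[R]$ is a polynomial ring over $\cO$, stable under $|_k\gamma$ for $\gamma\in\GL_2(K)$. A \textit{nearly holomorphic Drinfeld modular form of weight $k$, type $\ell$ and depth at most $r$} for a congruence subgroup $\Gamma$ is an element $F=\sum_{i=0}^rf_iR^i$ of $\cO[R]$ such that
\begin{itemize}
\item[(i)] $F|_k\gamma=\det(\gamma)^{-\ell}F$ for all $\gamma\in\Gamma$,
\item[(ii)] for all $\gamma\in\GL_2(K)$, the coefficients of $F|_k\gamma$ are holomorphic at infinity.
\end{itemize}
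We call $F$ \textit{arithmetic} if every $f_i$ is. The forms of depth zero are the \textit{Drinfeld modular forms}. The type plays no role for $\Gamma_Y(I)$, whose elements have determinant one, and we denote the resulting space by $\mathcal{N}_k^{\leq r}(\Gamma_Y(I))$.

\subsection{Special values at CM points}
For $f\in\cO$, define the hyperderivatives $\der^nf\in\cO$ by $f(z+T/\xi)=\sum_{n\geq0}(\der^nf)(z)T^n$, and put $\der:=\der^1=\xi^{-1}\partial_z$. The \textit{Maass--Shimura operator} \cite[\S4.1]{GV25} is
\[
\delta_k^r(f):=\sum_{i=0}^r\binom{k+r-1}{i}(\der^{r-i}f)R^i.
\]
A \textit{CM point} is a point $z_0\in\Omega$ which is quadratic over $K$. The first theorem, proved in \S5, is \cite[Thm.~1.5]{GV25}.

\begin{theorem}\label{T:A}
Let $z_0\in\Omega^\varphi(M)$ be a CM point. There is a period $w_{z_0}$ of a CM Drinfeld $A$-module of rank two over $\oK$ such that
\[
F(z_0)\in\oK\cdot(w_{z_0}/\xi)^k
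\]
for every arithmetic nearly holomorphic Drinfeld modular form $F$ of weight $k$ for a congruence subgroup. In particular, if $f$ is an arithmetic Drinfeld modular form of weight $k$, then
\[
\delta_k^r(f)(z_0)\in\oK\cdot(w_{z_0}/\xi)^{k+2r}.
\]
In non-zero weight, each of these values is either zero or transcendental over $K$.
\end{theorem}

That $f$ is arithmetic, and that the weight is non-zero in the last assertion, is left implicit in \cite{GV25}. Both conditions are needed, as one sees by rescaling $f$ and by taking $F=1$.

As in \cite{CG23,GV25}, we reduce to holomorphic forms by Shimura's fixed point argument. The simplification is in what surrounds that argument. We need no generators for modular function fields, no finiteness theorem for moduli schemes over $A$, no Drinfeld modules over non-maximal orders and no product formula for the discriminant. In their place we use one expansion (Lemma \ref{L:exp}) and the fact that two rational functions on a curve are algebraically dependent.

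\subsection{Algebraic description of nearly holomorphic Drinfeld modular forms}
Consider the moduli space over $\Ci$ of Drinfeld $A$-modules of rank two with a level $I$-structure. Let $M_Y$ be its component $\Gamma_Y(I)\backslash\Omega$, and let $\overline{M_Y}$ be the smooth compactification of $M_Y$. The universal Drinfeld module on $M_Y$ has a sheaf $\omega_Y$ of invariant differentials and a de Rham sheaf $\HH_{\DR,Y}$ (see \S2.2).

Let $x\in\overline{M_Y}\setminus M_Y$ be a cusp, with completed local ring $\hO_x=\Ci[[X]]$. A linear coordinate $Z$ on the universal Drinfeld module over $\Frac(\hO_x)$ gives a \textit{model} $\phi:A\to\Frac(\hO_x)[\tau]$. We call the model \textit{stable} if it has coefficients in $\hO_x$ and its reduction modulo $X$ is a Drinfeld module of rank one. Let $\eta^\phi$ be the biderivation $a\mapsto a-\phi_a$. For stable $\phi$, we set
\begin{equation}\label{E:lattices}
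W_x:=\hO_x\,dZ,\qquad H_x:=\hO_x\,\eta^\phi+\hO_x\,X^2\frac{d}{dX}\eta^\phi.
\end{equation}
We show in \S6 that stable models exist, and that $W_x$ and $H_x$ are lattices independent of $\phi$ and $X$. Let $\overline{\omega_Y}$ and $\overline{\HH_{\DR,Y}}$ be the locally free extensions of $\omega_Y$ and $\HH_{\DR,Y}$ with these completed stalks. When $I$ has at least two prime divisors, they are the sheaves defined in \cite{GV25} (Remark \ref{R:same}). Put
\[
\overline{\mathcal{H}^r_{k,Y}}:=\Sym^r(\overline{\HH_{\DR,Y}})\otimes\overline{\omega_Y}^{\otimes(k-r)}.
\]
The second theorem is restated, with the map made explicit, as Theorem \ref{T:main}.

\begin{theorem}\label{T:B}
For every non-zero proper ideal $I$ of $A$ and all integers $k$ and $r\geq0$, there is a natural isomorphism of $\Ci$-vector spaces
\[
H^0(\overline{M_Y},\overline{\mathcal{H}^r_{k,Y}})\cong\mathcal{N}_k^{\leq r}(\Gamma_Y(I)).
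\]
\end{theorem}

For $k\geq r$ and $I$ with at least two prime divisors, this is \cite[Thm.~1.7]{GV25}. The prime power case is expected in \cite[Rem.~1.8]{GV25}.

In \cite{GV25}, the sheaves are extended by means of particular Tate--Drinfeld modules. These must then be constructed, matched with the analytic cusps, and compared with the analytic family through an auxiliary parameter. Since \eqref{E:lattices} is independent of all choices, we may instead compute it with the analytic family and the analytic parameter from the start. For $\omega_Y$ alone, this is the point of view of Pink \cite{Pin13} and of Basson, Breuer and Pink \cite{BBP24}. Our observation is that the Leibniz rule carries it over to the de Rham sheaf. The same rule gives the transformation law under $\GL_2(K)$. As a result, the proof of Theorem \ref{T:B} needs neither the Hodge decomposition, nor the false Eisenstein series, nor descent for equivariant coherent sheaves.

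\subsection{Outline of the paper}
In \S2, we state the quoted results and prove two elementary lemmas. In \S3, we expand the analytic family of Drinfeld modules at infinity. In \S4, we establish the formal properties of nearly holomorphic forms, and in \S5 we prove Theorem \ref{T:A}. In \S6, we find a basis of the de Rham sheaf on $\Omega$ and at the cusps, and in \S7 we deduce Theorem \ref{T:B}. The last two sections use nothing from \S4 and \S5 except Lemma \ref{L:R}.

\section{Preliminaries and Background}

\subsection{Drinfeld $A$-modules and lattices}
For a $K$-algebra $B$, we identify $\sum b_i\tau^i\in B[[\tau]]$ with the series $\sum b_iZ^{q^i}$, so that multiplication is composition. An $A$-lattice $\Lambda\subset\Ci$ has an exponential function $\exp_\Lambda(Z)=Z\prod_{0\neq\lambda\in\Lambda}(1-Z/\lambda)$ and a Drinfeld module $\phi^\Lambda$. They satisfy
\begin{equation}\label{E:func}
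\exp_\Lambda a=\phi^\Lambda_a\exp_\Lambda,\qquad \phi_a^{c\Lambda}=c\,\phi_a^\Lambda\,c^{-1}\qquad(a\in A,\ c\in\Ci^\times).
\end{equation}
For lattices $\Lambda\subseteq\Lambda'$, a comparison of zeros and linear terms gives
\begin{equation}\label{E:prod}
\exp_{\Lambda'}(Z)=\exp_\Lambda(Z)\prod_{0\neq\lambda\in\Lambda'/\Lambda}\Big(1-\frac{\exp_\Lambda(Z)}{\exp_\Lambda(\lambda)}\Big).
\end{equation}
We call $\Lambda$ \textit{algebraic} if $\phi^\Lambda$ is defined over $\oK$. By \eqref{E:func}, this holds if and only if $\exp_\Lambda$ has coefficients in $\oK$.

\begin{theorem}\label{T:HY}
The following statements hold for every admissible coefficient ring.
\begin{itemize}
\item[(i)] \textup{(Drinfeld \cite{Dri74}, Hayes \cite[\S8]{Hay79})} Every lattice of rank one is homothetic to an algebraic lattice.
\item[(ii)] \textup{(Yu \cite[Thm.~5.4]{Yu86})} If $w_1$ and $w_2$ are non-zero elements of algebraic lattices of rank one and two respectively, then $w_2/w_1$ is transcendental over $K$.
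\end{itemize}
\end{theorem}

\begin{lemma}\label{L:alg}
\begin{itemize}
\item[(i)] A lattice commensurable with an algebraic lattice is algebraic. In particular, $\xi\fa$ is algebraic for every fractional ideal $\fa$.
\item[(ii)] Let $\fa,\fb$ be fractional ideals, and let $m\in K^\times$ and $n\in K$ with $m\fa\subseteq\fb$. Then $\exp_{\xi\fb}(\xi(mz+n))$ is a polynomial over $\oK$ of degree $[\fb:m\fa]$ in $1/t_\fa(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda'$ be commensurable with an algebraic lattice $\Lambda$. After scaling $\Lambda$ by an element of $K^\times$, we have $\Lambda\subseteq\Lambda'$. The product \eqref{E:prod} is then finite, and each $\exp_\Lambda(\lambda)$ is a torsion point of $\phi^\Lambda$, hence lies in $\oK$. This proves (i). The function in (ii) is the sum of $m\exp_{\xi m^{-1}\fb}(\xi z)$ and the torsion point $\exp_{\xi\fb}(\xi n)$, so (ii) follows from \eqref{E:prod} for $\xi\fa\subseteq\xi m^{-1}\fb$.
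\end{proof}

Taking $(m,n)=(1,0)$, we get $t_\fb\in t_\fa\oK[[t_\fa]]$ for $\fa\subseteq\fb$. Thus the ideal in the definitions of \S1.2 may always be replaced by a smaller one. In particular, the functions holomorphic at infinity form a ring, and so do the arithmetic functions. If $\Lambda$ and $c\Lambda$ are both algebraic, then $c\in\oK$ by \eqref{E:func}. Hence the parameters of \cite{GV25} differ from ours by factors in $\oK^\times$, and a form that is arithmetic in the sense of \cite[\S1.3]{GV25} is arithmetic in our sense.

\subsection{de Rham cohomology of Drinfeld $A$-modules}
Let $\phi:A\to B[\tau]$ be a Drinfeld module of rank two over a reduced $K$-algebra $B$. A \textit{biderivation} is an $\FF_q$-linear map $\eta:A\to B[\tau]\tau$ with $\eta_{ab}=a\eta_b+\eta_a\phi_b$. The \textit{de Rham module} $\h_{\DR}(\phi)$ is the quotient of the left $B$-module of biderivations by those of the form $a\mapsto aP-P\phi_a$ with $P\in B[\tau]\tau$. An isomorphism $u:\phi\to\psi$ is a unit $u\in B^\times$ with $u\phi_a=\psi_au$ for all $a$. It induces a $B$-linear isomorphism $u^*:\h_{\DR}(\psi)\to\h_{\DR}(\phi)$, given by $(u^*\eta)_a=\eta_au$. The next theorem is what allows these modules to be glued to a sheaf.

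\begin{theorem}[{Gekeler \cite[Thm.~3.5, Cor.~3.7]{Gek90}, \cite[Thm.~4.5]{Gek89}}]\label{T:Gek}
The $B$-module $\h_{\DR}(\phi)$ is projective of rank two, and its formation commutes with base change.
\end{theorem}

Let $D$ be a $K$-linear derivation of $B$, acting on $B[[\tau]]$ through the coefficients. As $D$ kills $q$-th powers, we have
\begin{equation}\label{E:leibniz}
D(PP')=(DP)P'+P_0\,DP',
\end{equation}
where $P_0$ is the coefficient of $\tau^0$ in $P$. Recall the biderivation $\eta^\phi_a=a-\phi_a$. Applying \eqref{E:leibniz} to $\phi_{ab}=\phi_a\phi_b$ shows that $D\eta^\phi=-D\phi$ is also a biderivation. The following lemma is the Leibniz rule for the Gauss--Manin connection of \cite{Gek90}.

\begin{lemma}\label{L:key}
For an isomorphism $u:\phi\to\psi$, we have
\[
u^*dZ=u\,dZ,\qquad u^*\eta^\psi=u\,\eta^\phi,\qquad u^*(D\eta^\psi)=u\,D\eta^\phi+(Du)\,\eta^\phi.
\]
\end{lemma}

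\begin{proof}
The first formula is clear, and the second says that $(a-\psi_a)u=u(a-\phi_a)$. Apply $D$ to this identity. Since $a-\psi_a$ has no $\tau^0$-term, \eqref{E:leibniz} gives the third formula.
\end{proof}

\subsection{Drinfeld modular curves and their cusps}
From now on, $L$ denotes a finitely generated $A$-submodule of $K^2$ of rank two, and $L_z:=\{mz+n\mid(m,n)\in L\}$. The product defining $\exp_{\xi L_z}(Z)$ converges uniformly on affinoids, so it is analytic in $(z,Z)\in\Omega\times\Ci$. The modules $\phi^{\xi L_z}$ therefore form a Drinfeld module $\phi^L:A\to\cO[\tau]$. For $\gamma\in\GL_2(K)$ we have $L_{\gamma z}=j^{-1}(L\gamma)_z$. Hence \eqref{E:func} gives an isomorphism
\begin{equation}\label{E:iso}
j^{-1}:\phi^{L\gamma}\longrightarrow\phi^L\circ\gamma,
\end{equation}
where $\circ\,\gamma$ means that $z$ is replaced by $\gamma z$ in the coefficients. These isomorphisms are compatible with products of matrices, because $j$ is a cocycle.

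We use the standard analytic description of $\overline{M_Y}$; see \cite[\S6]{Dri74} and \cite[\S\S7--8]{BBP24} for (i), and \cite[Thm.~1.76]{Gos80}, \cite[Chap.~V]{Gek86} and \cite[Thm.~4.16]{Boc02} for (ii) and (iii). Put $\Omega_\rho:=\{z\in\Omega\mid |z|_{\im}\geq\rho\}$ for $\rho\in q^{\mathbb{Z}}$.

\begin{theorem}\label{T:unif}
Let $\Gamma=\Gamma_Y(I)$.
\begin{itemize}
\item[(i)] We have $M_Y^{an}=\Gamma\backslash\Omega$. The pullback of the universal Drinfeld module under $\pi:\Omega\to M_Y^{an}$ is $\phi^Y$, with $\Gamma$ acting through \eqref{E:iso}.
\item[(ii)] For a fractional ideal $\fa$ and large $\rho$, the function $t_\fa$ identifies $\fa\backslash\Omega_\rho$ with a punctured disc around $0$. Its radius tends to $0$ as $\rho\to\infty$.
\item[(iii)] The cusps of $\overline{M_Y}$ correspond to $\Gamma\backslash\mathbb{P}^1(K)$. Let $\gamma\in\GL_2(K)$ and let $\fa$ be the fractional ideal of translations in $\gamma^{-1}\Gamma\gamma$. For large $\rho$, the map $\pi\circ\gamma:\fa\backslash\Omega_\rho\to M_Y^{an}$ extends to an open immersion of the full disc into $\overline{M_Y}^{an}$, which sends $0$ to the cusp $\gamma\infty$.
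\end{itemize}
\end{theorem}

In (i), we have rescaled the usual coordinate by the constant $\xi$. By (ii), an $\fa$-periodic function $f\in\cO$ has a Laurent expansion in $t_\fa$. This expansion is a power series if and only if $f$ is bounded on some $\Omega_\rho$, that is, if and only if $f$ is holomorphic at infinity. Since an exponential function has derivative $1$, on such expansions we have
\begin{equation}\label{E:d}
\der=-t^2\frac{d}{dt},\qquad t=t_\fa.
\end{equation}

\section{Drinfeld modular forms}

Both theorems rely on the following expansion. It is well known (compare \cite[Chap.~VI]{Gek86} and \cite[\S7]{BBP24}), and we include a short proof. Stating it for every $L$ treats all cusps at once.

\begin{lemma}\label{L:exp}
Let $\fb:=\{n\in K\mid(0,n)\in L\}$, and let $\fa$ be a fractional ideal with $m\fa\subseteq\fb$ for all $(m,n)\in L$. For large $|z|_{\im}$, the coefficients of each $\phi^L_a$ are convergent power series in $t=t_\fa$ over $\oK$. The reduction of $\phi^L$ modulo $t$ is the rank one Drinfeld module $\phi^{\xi\fb}$.
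\end{lemma}

The hypothesis on $\fa$ says that the matrices $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b\in\fa$ preserve $L$. It holds for all sufficiently small $\fa$.

\begin{proof}
Put $e:=\exp_{\xi\fb}$. By \eqref{E:prod},
\[
\exp_{\xi L_z}(Z)=e(Z)\prod_m\big(1-s_m\,e(Z)\big),\qquad s_m:=\frac{1}{e(\xi(mz+n))},
\]
where $m$ runs over the non-zero first coordinates of elements $(m,n)\in L$. By Lemma \ref{L:alg}(ii), $s_m$ is a rational function of $t$ over $\oK$ with a zero of order $[\fb:m\fa]$ at $t=0$.

For $y\in\Ci$, the value $|e(y)|$ is at least the distance from $y$ to $\xi\fb$. Indeed, we may assume that $|y|$ is minimal in $y+\xi\fb$, and then $|1-y/\lambda|\geq1$ for all non-zero $\lambda\in\xi\fb$. Hence $|s_m|\leq(|\xi m|\rho)^{-1}$ on $\Omega_\rho$.

Both $|m|$ and $[\fb:m\fa]$ tend to infinity. So, coefficientwise in $Z$, the product converges both uniformly on the disc of Theorem \ref{T:unif}(ii) and $t$-adically. It follows that the coefficients of $\exp_{\xi L_z}$ are convergent series in $\oK[[t]]$, and that $\exp_{\xi L_z}\equiv e$ modulo $t$. The lemma follows from $\phi^L_a=\exp_{\xi L_z}\,a\,\exp_{\xi L_z}^{-1}$.
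\end{proof}

\begin{example}\label{Ex:g}
Fix a non-constant $a_0\in A$ and put $Q:=\#(A/a_0A)$. Let $g^L$ and $\Delta^L$ be the coefficients of $Z^Q$ and $Z^{Q^2}$ in $\phi^L_{a_0}$. As the leading coefficient, $\Delta^L$ has no zero on $\Omega$. By \eqref{E:iso},
\begin{equation}\label{E:g}
g^L|_{Q-1}\gamma=g^{L\gamma},\qquad\Delta^L|_{Q^2-1}\gamma=\Delta^{L\gamma}\qquad(\gamma\in\GL_2(K)).
\end{equation}
By Lemma \ref{L:exp}, both functions are arithmetic, the constant term of $g^L$ is non-zero, and that of $\Delta^L$ is zero.
\end{example}

\section{Nearly holomorphic Drinfeld modular forms}

For $A=\FF_q[\theta]$, the statements of this section are due to Chen and Gezmi\c{s} \cite{CG23}, and related ones for quasi-modular forms to Bosser and Pellarin \cite{BP08}. We prove them directly.

\begin{lemma}\label{L:R}
The powers of $R$ are linearly independent over $\cO$. For $\gamma\in\GL_2(K)$, we have
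\begin{equation}\label{E:R}
R(\gamma z)=\frac{j^2}{\det\gamma}\Big(R(z)-\frac{c_\gamma}{\xi j}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\sum f_iR^i=0$. Choose $\zeta\in\Omega^\varphi(M)$ and put $\zeta':=\varphi(\zeta)$. The function $P(z,z'):=\sum f_i(z)(\xi z-\xi z')^{-i}$ is analytic near $(\zeta,\zeta')$. Make the invertible linear substitution $(z,z')=(x+y\zeta,x+y\zeta')$. If $x,y\in K_\infty$, then $z'=\varphi(z)$. So $P$ vanishes on a neighborhood of $(x,y)=(0,1)$ in $K_\infty^2$, and a convergent power series with this property is zero. Varying $z'$ for fixed $z$, we see that every $f_i$ vanishes near $\zeta$, hence on the connected space $\Omega$.

For $z'=\varphi(z)$, we have $\varphi(\gamma z)=\gamma z'$ and
\[
\gamma z-\gamma z'=\frac{\det(\gamma)(z-z')}{j\cdot(j-c_\gamma(z-z'))}.
\]
This gives \eqref{E:R}.
\end{proof}

Following Gekeler \cite{Gek90}, consider the false Eisenstein series $E^L:=\der\Delta^L/\Delta^L\in\cO$. It is arithmetic by \eqref{E:d}, since a logarithmic derivative has at most a simple pole. Put $E_2^L:=E^L-R$. As $Q^2-1=-1$ in $K$, the logarithmic derivative of \eqref{E:g} reads $\det(\gamma)E^L|_2\gamma=E^{L\gamma}-c_\gamma/(\xi j)$. Together with \eqref{E:R}, this yields
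\begin{equation}\label{E:E2}
E_2^L|_2\gamma=\det(\gamma)^{-1}E_2^{L\gamma}\qquad(\gamma\in\GL_2(K)).
\end{equation}

\begin{proposition}\label{P:str}
Every $F\in\mathcal{N}_k^{\leq r}(\Gamma_Y(I))$ can be written as $\sum_{i=0}^rh_i(E_2^Y)^i$, where $h_i$ is a Drinfeld modular form of weight $k-2i$ for $\Gamma_Y(I)$. The form $F$ is arithmetic if and only if all $h_i$ are.
\end{proposition}

\begin{proof}
For every $L$, the ring $\cO[R]$ is a polynomial ring over $\cO$ in $E_2^L$. Since $E^L$ is arithmetic, the coefficients of an element with respect to $E_2^L$ are all holomorphic at infinity (or all arithmetic) exactly when those with respect to $R$ are. Write $F=\sum h_i(E_2^Y)^i$. By \eqref{E:E2},
\[
F|_k\gamma=\sum_{i=0}^r\det(\gamma)^{-i}\,(h_i|_{k-2i}\gamma)\,(E_2^{Y\gamma})^i.
\]
Thus $h_i|_{k-2i}\gamma$ is holomorphic at infinity for all $\gamma\in\GL_2(K)$, and it equals $h_i$ for $\gamma\in\Gamma_Y(I)$.
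\end{proof}

\subsection{Maass--Shimura operators}
We use the analogue of a classical generating series (see \cite[\S5]{Zag08}).

\begin{lemma}\label{L:MS}
If $f$ is an arithmetic Drinfeld modular form of weight $k$ for $\Gamma_Y(I)$, then $\delta_k^r(f)$ is an arithmetic element of $\mathcal{N}_{k+2r}^{\leq r}(\Gamma_Y(I))$.
\end{lemma}

\begin{proof}
For $z\in\Omega^\varphi(M)$, let $\beta_z$ be the matrix with columns $-R(z)\binom{\varphi(z)}{1}$ and $\binom{z}{1}$. Its determinant is $1/\xi$. For any $f\in\cO$ and small $T$, the binomial series gives
\[
(f|_k\beta_z)(T)=(1-RT)^{-k}f\Big(z+\frac{T}{\xi(1-RT)}\Big)=\sum_{n\geq0}\frac{(\der^nf)(z)\,T^n}{(1-RT)^{k+n}}=\sum_{r\geq0}\delta_k^r(f)(z)\,T^r,
\]
where $R=R(z)$. For $\gamma\in\GL_2(K)$, a comparison of columns and determinants shows that $\gamma\beta_z=\beta_{\gamma z}\diag(\det(\gamma)/j,\,j)$. Therefore
\[
\delta_k^r(f|_k\gamma)=\det(\gamma)^r\,\delta_k^r(f)|_{k+2r}\gamma.
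\]
It remains to check that each $\der^n$ preserves holomorphy at infinity and arithmeticity. This follows from Lemma \ref{L:alg}(i) and the identity
\[
t_\fa(z+T/\xi)=\frac{t_\fa(z)}{1+t_\fa(z)\exp_{\xi\fa}(T)}.\qedhere
\]
\end{proof}

\section{Special values of nearly holomorphic Drinfeld modular forms at CM points}

Let $z_0$ be a CM point, and let $A'$ be the integral closure of $A$ in $K(z_0)$. Since $z_0\notin K_\infty$, only one place of $K(z_0)$ lies above $\infty$, so $A'$ is an admissible coefficient ring. By Theorem \ref{T:HY}(i) for $A'$, there is $w_{z_0}\in\Ci^\times$ such that $\exp_{w_{z_0}A'}$ has coefficients in $\oK$. As an $A$-lattice, $w_{z_0}A'$ has rank two and multiplication by $A'$. Thus $w_{z_0}$ is a period of a CM Drinfeld $A$-module over $\oK$.

Put $\varpi:=w_{z_0}/\xi$. The lattice $\varpi\cdot\xi Y_{z_0}$ is commensurable with $w_{z_0}A'$, hence algebraic by Lemma \ref{L:alg}(i). By \eqref{E:func}, we obtain
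\begin{equation}\label{E:values}
g^Y(z_0)\in\oK\,\varpi^{Q-1},\qquad\Delta^Y(z_0)\in\oK^\times\varpi^{Q^2-1}.
\end{equation}

\begin{proposition}\label{P:hol}
If $f$ is an arithmetic Drinfeld modular form of weight $k$ for $\Gamma_Y(I)$, then $f(z_0)\in\oK\varpi^k$.
\end{proposition}

\begin{proof}
As in \cite{Cha12,GV25}, we pass to weight zero and consider
\[
h:=f^{Q^2-1}/(\Delta^Y)^k,\qquad J:=(g^Y)^{Q+1}/\Delta^Y.
\]
By \eqref{E:values}, we have $J(z_0)\in\oK$, and it suffices to show that $h(z_0)\in\oK$.

By Example \ref{Ex:g}, the functions $h$ and $J$ are analytic on $M_Y^{an}$ and meromorphic at the cusps, and $J$ has a pole at infinity. By GAGA they are rational functions on the curve $\overline{M_Y}$. Hence $P(h,J)=0$ for some non-zero $P\in\Ci[U,V]$.

For small $\fa$, both functions have expansions in $\oK((t_\fa))$. The condition $P(h,J)=0$ is therefore a system of homogeneous linear equations over $\oK$ in the coefficients of $P$, and we may choose $P\in\oK[U,V]$. Since $J$ is not constant, we may divide $P$ by the largest power of $V-J(z_0)$ that divides it. Then $P(U,J(z_0))$ is a non-zero polynomial over $\oK$ with $h(z_0)$ as a root.
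\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
We may assume that the congruence subgroup is $\Gamma_Y(I)$. By Propositions \ref{P:str} and \ref{P:hol}, the first assertion reduces to $E_2^Y(z_0)\in\oK\varpi^2$. For this we use Shimura's argument.

Since $\varphi$ fixes $K$ and moves $z_0$, the point $z_0':=\varphi(z_0)$ is the other root of the minimal polynomial of $z_0$. So
\[
\alpha:=\begin{pmatrix}z_0+z_0'&-z_0z_0'\\1&0\end{pmatrix}
\]
lies in $\GL_2(K)$ and fixes $z_0$. The function $G:=E_2^{Y\alpha}-E_2^Y=E^{Y\alpha}-E^Y$ lies in $\cO$. By \eqref{E:E2}, we have $G|_2\gamma=\det(\gamma)^{-1}(E^{Y\alpha\gamma}-E^{Y\gamma})$ for all $\gamma\in\GL_2(K)$. Choose a non-constant $b\in A$ with $bY\subseteq Y\alpha\subseteq b^{-1}Y$. Then $\Gamma_Y(b^2A)$ preserves both $Y$ and $Y\alpha$, so $G$ is an arithmetic Drinfeld modular form of weight two for this group. Evaluating \eqref{E:E2} at $z_0$ with $\gamma=\alpha$, and using Proposition \ref{P:hol}, we find
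\[
(z_0'/z_0-1)\,E_2^Y(z_0)=G(z_0)\in\oK\varpi^2.
\]
As $z_0'\neq z_0$, the first assertion follows. The second one then follows from Lemma \ref{L:MS}. The last one holds because $\varpi$ is transcendental, by Theorem \ref{T:HY}(ii) applied to $\xi\in\xi A$ and $w_{z_0}\in w_{z_0}A'$.
\end{proof}

\section{The de Rham sheaf on $\Omega$ and its extension to $\overline{M_Y}$}

\subsection{The de Rham sheaf on $\Omega$}
By Theorem \ref{T:Gek}, the de Rham modules of $\phi^L$ over the affinoid subdomains of $\Omega$ form a locally free sheaf $\HH_{\DR}(\phi^L)$ of rank two, and $\HH_{\DR}(\phi^Y)$ is the pullback of $\HH_{\DR,Y}$. We write $\eta^L$ for $\eta^{\phi^L}$. The next statement is essentially \cite[Prop.~7.7]{Gek90}. Our proof computes the quasi-periods, in the sense of \cite{Gek89}, of the two biderivations.

\begin{proposition}\label{P:basis}
The sections $\eta^L$ and $\der\eta^L$ form a basis of $\HH_{\DR}(\phi^L)$.
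\end{proposition}

\begin{proof}
We drop the superscript $L$ and put $e:=\exp_{\xi L_z}\in\cO[[\tau]]$. By \eqref{E:func} and \eqref{E:leibniz},
\[
\eta_a\,e=ae-ea,\qquad(\der\eta_a)\,e=a\,(\der e)-(\der e)\,a.
\]
It suffices to prove linear independence in each fiber. Suppose that, at a point $z$, there are $\alpha,\beta\in\Ci$ and $P\in\Ci[\tau]\tau$ with $\alpha\eta_a+\beta\,\der\eta_a=aP-P\phi_a$ for all $a\in A$. Multiplying by $e$ on the right, we see that $\alpha e+\beta\,\der e-Pe$ commutes with every $a\in A$. Since $a_0^{q^i}\neq a_0$ for $i\geq1$, this series equals its linear term:
\[
\alpha e(Z)+\beta(\der e)(Z)-P(e(Z))=\alpha Z.
\]
Let $\lambda=\xi(mz+n)$ with $(m,n)\in L$. Then $e(\lambda)=0$ identically in $z$, and differentiating gives $(\der e)(\lambda)=-m$. Hence $-\beta m=\alpha\xi(mz+n)$ for all $(m,n)\in L$. Taking $m=0\neq n$ gives $\alpha=0$, and then $\beta=0$.
\end{proof}

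\subsection{Extension to the cusps}
Let $x$ be a cusp of $\overline{M_Y}$. Recall the modules $W_x$ and $H_x$ from \eqref{E:lattices}. They lie in the pullbacks of $\omega_Y$ and $\HH_{\DR,Y}$ to $\Frac(\hO_x)$.

\begin{lemma}\label{L:indep}
The modules $W_x$ and $H_x$ depend neither on the stable model nor on the uniformizer.
\end{lemma}

\begin{proof}
A change of uniformizer multiplies the derivation $D:=X^2\,d/dX$ by a unit of $\hO_x$. Two stable models $\phi$ and $\psi$ differ by a change of coordinate $u:\phi\to\psi$. The coefficients of $Z^Q$ in $\phi_{a_0}$ and $\psi_{a_0}$ are units, and their ratio is $u^{Q-1}$. So $u\in\hO_x^\times$ and $Du\in\hO_x$, and Lemma \ref{L:key} finishes the proof.
\end{proof}

Now write $x=\gamma\infty$ with $\gamma\in\GL_2(K)$, and put $L:=Y\gamma$. Let $\mathbb{D}$ be a disc around $x$ with coordinate $t=t_\fa$, as in Theorem \ref{T:unif}(iii). By \eqref{E:iso}, the pullback of the universal Drinfeld module under $\pi\circ\gamma$ is $\phi^L$. Translations have $j=1$, so this identification descends to $\mathbb{D}\setminus\{x\}$. Thus $dZ$, $\eta^L$ and $\der\eta^L$ are analytic sections of $\omega_Y$ and $\HH_{\DR,Y}$ on $\mathbb{D}\setminus\{x\}$.

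\begin{proposition}\label{P:cusp}
The $t$-expansion of $\phi^L$ is a stable model at $x$, and $H_x$ is free of rank two. Near $x$, the section $dZ$ extends to a basis of $\overline{\omega_Y}^{an}$, and $\eta^L,\der\eta^L$ extend to a basis of $\overline{\HH_{\DR,Y}}^{an}$.
\end{proposition}

\begin{proof}
The group $\gamma^{-1}\Gamma_Y(I)\gamma$ preserves $L$, so Lemma \ref{L:exp} applies to $L$ and $\fa$. Hence the coefficients of $\phi^L$ are analytic at $x$, and the reduction has rank one.

We check that the coordinate $Z$ is meromorphic at $x$. Choose a coordinate on the universal Drinfeld module over the function field of $M_Y$, and let $\psi$ be the resulting model. After shrinking $\mathbb{D}$, the change of coordinate $u:\phi^L\to\psi$ is an invertible analytic function on $\mathbb{D}\setminus\{x\}$. Its power $u^{Q^2-1}$ is the ratio of the leading coefficients of $\phi^L_{a_0}$ and $\psi_{a_0}$, which is meromorphic at $x$. So $t^Nu$ is bounded for large $N$, and $u$ is meromorphic at $x$.

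Thus $\phi^L$ is a model over the field of meromorphic germs at $x$, and it is a stable model over $\Frac(\hO_x)=\Ci((t))$. By Theorem \ref{T:Gek}, the sections $\eta^L$ and $\der\eta^L$ are meromorphic at $x$, and they are linearly independent by Proposition \ref{P:basis}. Lemma \ref{L:indep} allows us to take $\phi=\phi^L$ and $X=t$ in \eqref{E:lattices}. By \eqref{E:d}, we get
\[
W_x=\hO_x\,dZ,\qquad H_x=\hO_x\,\eta^L\oplus\hO_x\,\der\eta^L.
\]
These lattices define the locally free extensions of \S1.4. Finally, meromorphic sections that form a basis of the completed stalk form a basis of the analytic stalk, because a meromorphic germ whose expansion lies in $\Ci[[t]]$ is analytic.
\end{proof}

\begin{remark}\label{R:same}
Suppose that $I$ has at least two prime divisors. We check that our sheaves are those defined in \cite[\S7.1, \S8]{GV25}. There, $\hO_x=\Ci[[X]]$ and the model $\phi$ is a Tate--Drinfeld module.

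Such a model is stable. At the first cusp, it is by definition $e\psi e^{-1}$, where $\psi$ is a constant Drinfeld module of rank one and $e\in\hO_x[[\tau]]$ is congruent to $1$ modulo $X$. The modules at the other cusps are quotients of this one by finite submodules, with the coordinate for which the isogeny has constant linear coefficient \cite[\S6.2]{GV25}. Such an isogeny is a constant multiple of $Z\prod_\lambda(1-Z/\lambda)$. It lies in $\hO_x[[\tau]]^\times$, because the inverses of the non-zero roots of $\phi_a=aZ+\cdots$ are integral. Hence the quotient has integral coefficients, and its reduction is isogenous to $\psi$.

The completed stalks in \cite{GV25} are spanned by $dZ$, and by
\[
\eta^\phi\quad\text{and}\quad -X^2\frac{d}{dX}\eta^\phi+\frac{X^2}{\Delta}\frac{d\Delta}{dX}\,\eta^\phi,
\]
where $\Delta$ is the leading coefficient of $\phi_{a_0}$. Since $X^2\Delta^{-1}\,d\Delta/dX\in\hO_x$, these spans are $W_x$ and $H_x$.
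\end{remark}

\section{Algebraic nearly holomorphic Drinfeld modular forms}

Let $\mathcal{S}_L$ be the space of sections of $\Sym^r(\HH_{\DR}(\phi^L))\otimes(\cO_\Omega\,dZ)^{\otimes(k-r)}$ over $\Omega$. By Proposition \ref{P:basis} and Lemma \ref{L:R}, the rule
\[
\Phi:\ \sum_{i=0}^rf_i\,(\eta^L)^{r-i}(\der\eta^L)^i\otimes(dZ)^{\otimes(k-r)}\longmapsto\sum_{i=0}^rf_iR^i
\]
is a bijection from $\mathcal{S}_L$ onto the polynomials of degree at most $r$ in $\cO[R]$. For $L=Y$, and up to powers of $\xi$, it is the map used in \cite[\S8]{GV25}.

\begin{theorem}\label{T:main}
The map $s\mapsto\Phi(\pi^*s)$ is an isomorphism
\[
H^0(\overline{M_Y},\overline{\mathcal{H}^r_{k,Y}})\xrightarrow{\ \sim\ }\mathcal{N}_k^{\leq r}(\Gamma_Y(I)).
\]
\end{theorem}

\begin{proof}
For $\gamma\in\GL_2(K)$, let $\gamma^*:\mathcal{S}_Y\to\mathcal{S}_{Y\gamma}$ be the pullback along $z\mapsto\gamma z$, followed by the pullback along \eqref{E:iso}. The chain rule gives $(\der\eta^Y)\circ\gamma=j^2\det(\gamma)^{-1}\der(\eta^Y\circ\gamma)$. Lemma \ref{L:key}, with $u=j^{-1}$ and $D=\der$, then yields
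\[
\gamma^*dZ=j^{-1}dZ,\qquad\gamma^*\eta^Y=j^{-1}\eta^{Y\gamma},\qquad\gamma^*\der\eta^Y=j^{-1}\cdot\frac{j^2}{\det\gamma}\Big(\der\eta^{Y\gamma}-\frac{c_\gamma}{\xi j}\,\eta^{Y\gamma}\Big).
\]
Comparing with \eqref{E:R}, we obtain
\begin{equation}\label{E:equiv}
\Phi(\gamma^*s)=\Phi(s)|_k\gamma\qquad(s\in\mathcal{S}_Y,\ \gamma\in\GL_2(K)).
\end{equation}

The sections of a locally free sheaf on $\Gamma_Y(I)\backslash\Omega$ are the invariant sections of its pullback to $\Omega$. Indeed, this is a local statement, and for the structure sheaf it is the definition of the quotient. By Theorem \ref{T:unif}(i) and \eqref{E:equiv}, the map $\Phi\circ\pi^*$ therefore identifies the analytic sections $s$ of $\overline{\mathcal{H}^r_{k,Y}}$ over $M_Y^{an}$ with the $F\in\cO[R]$ of degree at most $r$ that satisfy $F|_k\gamma=F$ for all $\gamma\in\Gamma_Y(I)$.

Now let $\gamma\in\GL_2(K)$ be arbitrary. By \eqref{E:equiv}, the coefficients of $F|_k\gamma$ are the coordinates of $s$ in the basis that Proposition \ref{P:cusp} provides near the cusp $\gamma\infty$. Hence $s$ extends over this cusp if and only if they are holomorphic at infinity. It follows that $\Phi\circ\pi^*$ identifies the analytic sections over $\overline{M_Y}^{an}$ with $\mathcal{N}_k^{\leq r}(\Gamma_Y(I))$. By GAGA on the projective curve $\overline{M_Y}$, these are exactly the algebraic sections.
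\end{proof}

The case $r=0$ is the algebraic description of Drinfeld modular forms due to Goss \cite[Thm.~1.79]{Gos80}.

\end{document}
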